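\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IGr}{\mathrm{IGr}}
\newcommand{\IFl}{\mathrm{IFl}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\YD}{\mathrm{YD}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
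\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\La}{\Lambda^{\bullet}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Clifford modules and isotropic Grassmannians]{Clifford modules and full exceptional collections on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guseva and Novikov that the Kuznetsov--Polishchuk exceptional collection on the symplectic Grassmannian $\IGr(k,2n)$ is full and consists of equivariant vector bundles. Fullness is deduced, for all $1\le k\le n$ at once, from two families of Clifford modules. The only cohomology computed in this deduction is that of line bundles on a projective space and on a punctured affine space.
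\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection reduces the study of the derived category $\Db(X)$ of a smooth projective variety to that of finitely many objects. Beilinson~\cite{Bei} found such collections on projective spaces, and Kapranov~\cite{Kap} on flag varieties of type $A$ and on quadrics. Their examples led to the conjecture that, in characteristic zero, every rational homogeneous space $\bG/\bP$ carries a full exceptional collection of equivariant vector bundles.

For classical groups, Kuznetsov and Polishchuk~\cite{KP} produced exceptional collections whose length is the rank of the Grothendieck group, and conjectured that they are full and consist of vector bundles. For the symplectic Grassmannians $\IGr(k,2n)$ with $k\ge2$, full exceptional collections of vector bundles were obtained, in particular,
\begin{itemize}
\item for $k=2$ by Kuznetsov~\cite{Kuz1};
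\item for $\IGr(3,8)$ by Guseva~\cite{Gus};
\item for $k=n$ by Fonarev~\cite{Fon};
\item for all $k$ and $n$ by Guseva and Novikov~\cite{GN}.
\end{itemize}
The last two papers treat the collections of~\cite{KP}. By another method, Samokhin and van der Kallen~\cite{SvdK} constructed full exceptional collections of complexes on every $\bG/\bP$. This does not formally imply that the collections of~\cite{KP} are full, since a variety with a full exceptional collection can also have a non-full one of the same length~\cite{Kra}.

\subsection{The main result}
The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Guseva--Novikov]\label{theo:main}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n$ over an algebraically closed field $\Bbbk$ of characteristic zero. For every $1\le k\le n$, the Kuznetsov--Polishchuk exceptional collection on $X=\IGr(k,V)$ is full, and its objects are $\Sp(V)$-equivariant vector bundles.
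\end{theorem}

Most of~\cite{GN} is devoted to fullness. The proof there rests on explicit formulas for the exceptional objects and on three classes of complexes: the generalized, the symplectic and the secondary staircase complexes, the last of which build on~\cite{Nov}. Our proof of fullness needs none of these, nor the Borel--Bott--Weil theorem. For the assertion about vector bundles we keep the construction of~\cite{GN}, and give a condensed but complete verification that covers all blocks together.

\subsection{The Kuznetsov--Polishchuk collection}\label{subsection:KP}
Put
\[
\bG=\Sp(V),\qquad m=n-k,\qquad w=2n-k,\qquad a_t=\lfloor (k-t)/2\rfloor .
\]
Let $\cU\subset V\otimes\cO_X$ be the tautological subbundle. The bundle $\cQ=V/\cU$ has rank $w$, the bundle $\cS=\cU^\perp/\cU$ is symplectic of rank $2m$, and $\cO(1)=\det\cU^\vee\simeq\det\cQ$. Write $\YD_l^b$ for the set of Young diagrams with at most $l$ rows and at most $b$ columns. For $0\le t\le k$ consider the \emph{block} $\B_t$ and the corresponding irreducible equivariant bundles:
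\[
\B_t=\YD_t^{w-t}\times\YD_m^{a_t},\qquad
\cU^{\lambda;\mu}=\Sigma^\lambda\cU^\vee\otimes\Sigma^\mu_\Sp\cS\quad\text{for }(\lambda;\mu)\in\B_t .
\]
Here $\Sigma^\lambda$ and $\Sigma^\mu_\Sp$ are the ordinary and the symplectic Schur functors.

Suitably ordered, the bundles of a block form an exceptional collection in the equivariant derived category $\mathrm{D}^{\bG}(X)$, see~\cite[Theorem~3.4]{KP}. Let $\cA_t^\bG$ be the subcategory they generate. It is also generated by the right dual collection $\{\cE_t^{\lambda;\mu}\}$, whose objects are determined up to isomorphism by the conditions
\begin{equation}\label{eq:dual}
\cE_t^{\lambda;\mu}\in\cA_t^\bG,\qquad
\Ext^\bullet_\bG(\cE_t^{\lambda;\mu},\cU^{\alpha;\eta})=
\begin{cases}
\Bbbk,&(\alpha;\eta)=(\lambda;\mu),\\
0,&(\alpha;\eta)\in\B_t\setminus\{(\lambda;\mu)\}.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Proposition~3.9, Theorem~9.2]{KP}}]\label{theo:KP}
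Suitably ordered, the objects $\cE_t^{\lambda;\mu}(t)$, where $0\le t\le k$ and $(\lambda;\mu)\in\B_t$, form an exceptional collection in $\Db(X)$.
\end{theorem}

This is the \emph{Kuznetsov--Polishchuk collection}. We index it as in~\cite{GN}. In~\cite{KP} the block $\B_k$ is subdivided further, which gives the same objects; see Remark~\ref{rem:last}.

Let $\cA\subset\Db(X)$ be the triangulated subcategory generated by the collection. Then
\begin{equation}\label{eq:blocks}
\cU^{\lambda;\mu}(t)\in\cA\qquad\text{for }0\le t\le k\text{ and }(\lambda;\mu)\in\B_t .
\end{equation}
Being generated by an exceptional collection, $\cA$ is admissible~\cite{Bon}, so that
\begin{equation}\label{eq:admissible}
\cA=({}^\perp\!\cA)^\perp .
\end{equation}
In particular, $\cA$ is closed under direct summands. The proof of fullness uses nothing about $\cA$ beyond~\eqref{eq:blocks} and~\eqref{eq:admissible}.

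\subsection{Sketch of the proof of Theorem~\ref{theo:main}}
Instead of individual exceptional objects, we work with the vector bundles
\[
\cG_{t,a}\coloneqq(\La\cQ)^{\otimes t}\otimes(\La\cS)^{\otimes a},\qquad t,a\ge0,
\]
where $\La$ is the direct sum of all exterior powers. Since $\cO$ is a summand of $\La\cS$, and $\cO$ and $\cO(1)$ are summands of $\La\cQ$, we see that
\begin{equation}\label{eq:summands}
\cG_{t,a-1},\quad \cG_{t-1,a},\quad \cG_{t-1,a}(1)\qquad\text{are direct summands of }\cG_{t,a}
\end{equation}
whenever their indices are nonnegative. Fullness follows from two relations among these bundles, which are proved in Sections~\ref{section:hyperplanes} and~\ref{section:forms}.

\begin{proposition}\label{prop:twist}
Let $t\ge0$ and $a\ge1$ satisfy $t+2a=k$. If $\cG_{t,a}$ and $\cG_{t+1,a-1}$ belong to $\cA$, then so does $\cG_{t,a}(1)$.
\end{proposition}

\begin{proposition}\label{prop:step}
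Let $1\le t\le k$ and $a=a_t$. Assume that $\cG_{t-1,a}\in\cA$ and, if $t\ge2$, that $\cG_{t-2,a+1}(1)\in\cA$. Then $\cG_{t,a}\in\cA$.
\end{proposition}

\begin{theorem}\label{theo:full}
We have $\cA=\Db(X)$.
\end{theorem}

\begin{proof}
We first show by induction that $\cG_{t,a_t}\in\cA$ for $0\le t\le k$. The weights of $\La\cS$ have coordinates in $\{-1,0,1\}$, hence
\begin{equation}\label{eq:LambdaS}
(\La\cS)^{\otimes a}\ \text{ is a direct sum of bundles }\ \Sigma_\Sp^\mu\cS\ \text{ with }\ \mu\in\YD_m^a .
\end{equation}
Thus the case $t=0$ follows from~\eqref{eq:blocks}.

Let $t\ge1$ and $a=a_t$. We check the assumptions of Proposition~\ref{prop:step}. The bundle $\cG_{t-1,a}$ is a summand of $\cG_{t-1,a_{t-1}}$, so it lies in $\cA$. Now let $t\ge2$. If $k-t$ is odd, then $a_{t-1}=a+1$, and $\cG_{t-2,a+1}(1)$ is another summand of $\cG_{t-1,a_{t-1}}$. If $k-t$ is even, then $a_{t-2}=a+1$ and $(t-2)+2(a+1)=k$, so Proposition~\ref{prop:twist} for the pair $(t-2,a+1)$ gives $\cG_{t-2,a+1}(1)\in\cA$. This completes the induction.

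For $t=k$ we obtain $(\La\cQ)^{\otimes k}\in\cA$, and we conclude by the Koszul complex argument of~\cite{Bei,Kap}. Let $x\in X$ correspond to a subspace $U_x\subset V$. The composition $U_x\otimes\cO\to V\otimes\cO\to\cQ$ is a section of $U_x^\vee\otimes\cQ$ that vanishes at $x$ and nowhere else. Multiplication by this section turns $\La(U_x^\vee\otimes\cQ)\simeq(\La\cQ)^{\otimes k}$ into a complex $K_x\in\cA$, which is exact away from $x$ and has nonzero derived fiber at $x$. If $F\in{}^\perp\!\cA$, then $F^\vee\otimes K_x$ is supported at $x$ and has no hypercohomology, so it is zero. Hence the derived fiber of $F$ at every point $x$ vanishes, and $F=0$. By~\eqref{eq:admissible}, $\cA=\Db(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Combine Theorem~\ref{theo:full} with Theorem~\ref{theo:bundles} below.
\end{proof}

\subsection{Sketch of the proofs of Propositions~\ref{prop:twist} and~\ref{prop:step}}
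Let $T$ be an auxiliary vector space with a skew form $\sigma$. Then $\omega\otimes\sigma$ is a symmetric form on $V\otimes T$, and $\cU\otimes T$ is isotropic for it. The quotient of the Clifford algebra of $V\otimes T$ by the left ideal generated by $\cU\otimes T$ is a vector bundle on $X$. If $\sigma$ has rank $2a$ and corank $t$, this bundle is a sum of copies of $\cG_{t,a}(a)$. So, by varying the data, we can place bundles with different $(t,a)$ in one family. Proposition~\ref{prop:twist} comes from varying a hyperplane in $T$, and Proposition~\ref{prop:step} from varying $\sigma$.

Clifford modules attached to isotropic subspaces are a familiar tool for quadrics and orthogonal Grassmannians, see~\cite{Kap,Kuz2,Add,Sha}. The Clifford algebra of $V\otimes T$ with variable $\sigma$ appears in~\cite{Sam} as the Koszul dual of a variety of isotropic maps to a symplectic space. The plan of an induction over the blocks that depends on the parity of $k-t$ comes from~\cite{GN}. Our two propositions take the place of the relations extracted there from the symplectic and the secondary staircase complexes.

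\subsection{Organization of the paper}
Section~\ref{section:prelim} contains a criterion for a bundle to lie in $\cA$ and the standard representation theory that we use. Section~\ref{section:Clifford} introduces the Clifford bundles. Section~\ref{section:bundles} shows that the exceptional objects are vector bundles. Sections~\ref{section:hyperplanes} and~\ref{section:forms}, which do not depend on it, prove Propositions~\ref{prop:twist} and~\ref{prop:step}.

\subsection{Notation}
\begin{itemize}
\item $\Y_l$ is the set of nonincreasing sequences of $l$ integers, and $\YD_l\subset\Y_l$ is the set of nonnegative ones; Young diagrams are extended by zeros when necessary;
\item $|\lambda|$ is the sum of the entries of $\lambda$, and $\lambda^\top$ is the transposed diagram;
\item $\lambda-a=(\lambda_1-a,\dots,\lambda_l-a)$ for $\lambda\in\Y_l$, and $(a)^t=(a,\dots,a)\in\Y_t$;
\item $\Ext_\bG^\bullet(-,-)=\Ext^\bullet(-,-)^\bG$, and all pushforwards are derived.
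\end{itemize}

\section{Preliminaries}\label{section:prelim}

\subsection{Families of vector bundles}
Both relations will be obtained from the next lemma.

\begin{lemma}\label{lemma:family}
Let a reductive group $\bH$ act trivially on $X$ and act on a smooth, not necessarily proper, variety $Y$. Let $\cN$ be an $\bH$-equivariant vector bundle on $X\times Y$ such that
\begin{enumerate}
\item $\cN|_{X\times\{y\}}\in\cA$ for every closed point $y\in Y$;
\item $\cN$ has a finite equivariant filtration with quotients $E_i\boxtimes L_i$, $i\in I$, where the $E_i$ are bundles on $X$ with trivial action and the $L_i$ are equivariant bundles on $Y$.
\end{enumerate}
Let $R$ be an irreducible representation of $\bH$, and let $I_R$ be the set of those $i\in I$ for which $R$ occurs in $\rH^\bullet(Y,L_i)$. If $j\in I_R$ and $E_i\in\cA$ for all $i\in I_R\setminus\{j\}$, then $E_j\in\cA$.
\end{lemma}

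\begin{proof}
Take $F\in{}^\perp\!\cA$, and for an equivariant bundle $\cN'$ on $X\times Y$ set
\[
h(\cN')=\Hom_\bH\bigl(R,\ \rH^\bullet(X\times Y,\ \mathrm{pr}_X^*F^\vee\otimes\cN')\bigr).
\]
Since $\bH$ is reductive, $h$ takes short exact sequences to long exact sequences. By base change, the derived fiber of the perfect complex $\mathrm{pr}_{Y*}(\mathrm{pr}_X^*F^\vee\otimes\cN)$ at $y$ is $\Ext^\bullet(F,\cN|_{X\times\{y\}})=0$. So this complex is zero, and $h(\cN)=0$. By the K\"unneth formula,
\[
h(E_i\boxtimes L_i)=\Ext^\bullet(F,E_i)\otimes\Hom_\bH(R,\rH^\bullet(Y,L_i)).
\]
This vanishes for all $i\ne j$, and therefore for $i=j$ as well. As $j\in I_R$, we get $\Ext^\bullet(F,E_j)=0$. Now apply~\eqref{eq:admissible}.
\end{proof}

\subsection{Schur functors}\label{subsection:Schur}
We use the following standard facts; see~\cite[Chapter~2]{Wey} for the first three.
\begin{enumerate}
\item[(S1)] The Cauchy formulas hold:
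\[
\La(A\otimes T)=\bigoplus_\lambda\Sigma^{\lambda^\top}\!A\otimes\Sigma^\lambda T,\qquad
S^\bullet(A\otimes T)=\bigoplus_\lambda\Sigma^{\lambda}A\otimes\Sigma^\lambda T .
\]
\item[(S2)] If $\beta$ is a Young diagram and $\Sigma^\gamma T$ occurs in the tensor product of $\Sigma^\beta T$ with a polynomial representation of $\GL(T)$, then $\gamma_i\ge\beta_i$ for all $i$.
\item[(S3)] If $0\to A\to B\to C\to0$ is an exact sequence of bundles and $\alpha$ is a Young diagram, then $\Sigma^\alpha B$ has a natural filtration in which one quotient is $\Sigma^\alpha A$ and the others have the form $\Sigma^\nu A\otimes\Sigma^\beta C$, for Young diagrams $\nu$ and $\beta\neq0$.
\item[(S4)] For $\lambda\in\Y_l$, the coordinates of every weight of $\Sigma^\lambda\Bbbk^l$ lie in $[\lambda_l,\lambda_1]$. For $\mu\in\YD_l$, the coordinates of every weight of $\Sigma_\Sp^\mu\Bbbk^{2l}$ lie in $[-\mu_1,\mu_1]$.
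\end{enumerate}

\subsection{The Borel--Bott--Weil theorem}
The following two cases of the theorem are needed in Section~\ref{section:bundles} only.

\begin{theorem}[\cite{Bott}, see also {\cite[Chapter~4]{Wey}}]\label{theo:BBW}
Let $\cW$ be a vector bundle on a variety $Z$.
\begin{enumerate}
\item Let $\cW$ have rank $s+t$, and let $\cR$ be the rank $t$ tautological quotient bundle on $q\colon\Gr_Z(s,\cW)\to Z$. Let $\gamma\in\Y_t$ have all entries at least $-s$. Then $q_*\Sigma^\gamma\cR=\Sigma^\gamma\cW$ if $\gamma\in\YD_t$, and $q_*\Sigma^\gamma\cR=0$ otherwise.
\item Let $\cW$ be symplectic of rank $2r$, and let $\cR$ be the tautological subbundle on $p\colon\IGr_Z(t,\cW)\to Z$. Let $\gamma\in\Y_t$, $\eta\in\YD_{r-t}$ and $\rho=(r,\dots,1)$. If a signed permutation, of length $\ell$ in the Weyl group, takes $(\gamma,\eta)+\rho$ to $\theta+\rho$ with $\theta\in\YD_r$, then
\[
p_*\bigl(\Sigma^\gamma\cR^\vee\otimes\Sigma^\eta_\Sp(\cR^\perp/\cR)\bigr)=\Sigma_\Sp^\theta\cW[-\ell].
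\]
If there is no such signed permutation, the pushforward is zero.
\end{enumerate}
\end{theorem}

\section{Clifford bundles}\label{section:Clifford}

\subsection{Reminder: Clifford algebras}
Let $\cW$ be a vector bundle on a variety, with a possibly degenerate symmetric form $b\colon S^2\cW\to\cO$. The sheaf of Clifford algebras $\Cl(\cW)$ is generated by $\cW$, subject to $xy+yx=b(x,y)$. If $x_1,\dots,x_r$ is a local basis of $\cW$, the monomials $x_{i_1}\cdots x_{i_l}$ with $i_1<\dots<i_l$ form a local basis of $\Cl(\cW)$. An isotropic subbundle $\cI\subset\cW$ generates a subalgebra $\La\cI$, and we set
\[
M(\cW,\cI)\coloneqq\Cl(\cW)/\Cl(\cW)\,\cI=\Cl(\cW)\otimes_{\La\cI}\cO .
\]
This construction commutes with base change.

\begin{lemma}\label{lemma:filtrations}
\leavevmode
\begin{enumerate}
\item The sheaf $M(\cW,\cI)$ is a vector bundle. It has a natural filtration with quotients $\Lambda^i(\cW/\cI)$, $i\ge0$.
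\item If $\cI'\subset\cI$ is a subbundle, then $M(\cW,\cI')$ has a filtration with quotients $M(\cW,\cI)\otimes\Lambda^i(\cI/\cI')$, $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a local basis of $\cW$ that ends with a basis of $\cI$. The ordered monomials in the remaining vectors form a local basis of $\Cl(\cW)$ as a right $\La\cI$-module. The filtration by degree now gives~(1). For~(2), note that
\[
M(\cW,\cI')=\Cl(\cW)\otimes_{\La\cI}\La(\cI/\cI').
\]
Filter $\La(\cI/\cI')$ by the submodules $\Lambda^{\ge i}(\cI/\cI')$. The quotients are annihilated by $\cI$, and the functor $\Cl(\cW)\otimes_{\La\cI}-$ is exact.
\end{proof}

\subsection{Clifford bundles on $\IGr(k,V)$}

\begin{definition}
Let $T$ be a finite-dimensional vector space and $\sigma\in\Lambda^2T^\vee$. Equip $V\otimes T$ with the symmetric form $\omega\otimes\sigma$. The \textbf{Clifford bundle} of $(T,\sigma)$ is the vector bundle
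\[
\cM(T,\sigma)\coloneqq M(V\otimes T\otimes\cO_X,\ \cU\otimes T).
\]
\end{definition}

\begin{lemma}\label{lemma:structure}
\leavevmode
\begin{enumerate}
\item If $T=T_1\oplus T_2$ is a $\sigma$-orthogonal decomposition, then
\[
\cM(T,\sigma)\simeq\cM(T_1,\sigma|_{T_1})\otimes\cM(T_2,\sigma|_{T_2}).
\]
\item If $\sigma$ has rank $2a$ and $\dim T=t+2a$, then
\[
\cM(T,\sigma)\simeq(\La V)^{\otimes a}\otimes\cG_{t,a}(a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\Cl(V\otimes T)$ is the $\mathbb{Z}/2$-graded tensor product of the algebras $C_i=\Cl(V\otimes T_i)$. If $J_i\subset C_i\otimes\cO_X$ is the left ideal generated by $\cU\otimes T_i$, then the left ideal generated by $\cU\otimes T$ is $J_1\otimes C_2+C_1\otimes J_2$. This proves~(1).

By~(1), it is enough to prove~(2) for a line and for a symplectic plane. For a line, $\sigma=0$ and $\cM(T,0)=\La\cQ$. Let $T$ be a plane with a basis $e,f$ such that $\sigma(e,f)=1$. Then $V\otimes e$ and $V\otimes f$ are dual isotropic subspaces, and the spinor representation gives an isomorphism $\Cl(V\otimes T)\simeq\End(\La V)$. Here $v\otimes e$ acts by exterior multiplication by $v$, and $v\otimes f$ by contraction with $\omega(-,v)$. For $v\in\cU$, both operators annihilate the subbundle
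\[
\cK=\det\cU\wedge\La\cU^\perp\subset\La V\otimes\cO_X,\qquad \cK\simeq(\La\cS)(-1).
\]
Since $\cS$ is self-dual, restricting endomorphisms to $\cK$ defines a surjection
\[
\cM(T,\sigma)\to\La V\otimes\cK^\vee\simeq\La V\otimes(\La\cS)(1).
\]
The source has rank $2^{2w}$ by Lemma~\ref{lemma:filtrations}(1), and the target has rank $2^{2n+2m}$. As $w=n+m$, the map is an isomorphism.
\end{proof}

\section{The exceptional objects are vector bundles}\label{section:bundles}

Formula~\eqref{eq:F} below and the method of verifying it are due to Guseva and Novikov~\cite[Section~4.2]{GN}, who extended the Lagrangian case~\cite[Section~3.1]{Fon}.

Fix $0\le t\le k$, and put $s=k-t$ and $a=a_t$. Thus $2a\le s\le 2a+1$ and $w-t=2m+s$. Consider the projections
\[
\IGr(s,V)\xleftarrow{\ p\ }\IFl(s,k;V)\xrightarrow{\ q\ }X
\]
from the variety of isotropic flags $\cU_s\subset\cU\subset V$, and put $\cR=\cU/\cU_s$ and $\cS'=\cU_s^\perp/\cU_s$. Then $q$ is the relative Grassmannian $\Gr(s,\cU)$ with quotient bundle $\cR$. Likewise, $p$ is the relative isotropic Grassmannian $\IGr(t,\cS')$ with subbundle $\cR$, and $\cR^\perp/\cR=\cS$. We omit pullbacks from the notation. The cases $t=0$, $s=0$ and $m=0$ are allowed; conditions on the entries of an empty sequence are vacuous.

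For $(\lambda;\mu)\in\B_t$ set $\hat\mu=((a)^t,\mu)\in\YD_{t+m}^a$ and
\begin{equation}\label{eq:F}
\cF\coloneqq q_*\bigl(\Sigma^{\lambda-a}\cR\otimes\Sigma_\Sp^{\hat\mu}\cS'\bigr).
\end{equation}

\begin{theorem}\label{theo:bundles}
The object $\cF$ is an equivariant vector bundle, and $\cE_t^{\lambda;\mu}\simeq\cF^\vee$.
\end{theorem}

The two conditions in~\eqref{eq:dual} are checked in the next two lemmas.

\begin{lemma}\label{lemma:Fbundle}
The object $\cF$ is an equivariant vector bundle, and $\cF^\vee\in\cA_t^\bG$.
\end{lemma}

\begin{proof}
The bundle $\cS'$ has a filtration with quotients $\cR$, $\cS$, $\cR^\vee$. Hence, by~(S4), the bundle $\Sigma^{\lambda-a}\cR\otimes\Sigma_\Sp^{\hat\mu}\cS'$ has an equivariant filtration with quotients
\[
\Sigma^\gamma\cR\otimes\Sigma_\Sp^\eta\cS,\qquad -2a\le\gamma_i\le w-t,\qquad\eta\in\YD_m^a .
\]
Since $2a\le s$, Theorem~\ref{theo:BBW}(1) shows that $q_*$ takes such a quotient to $(\cU^{\gamma;\eta})^\vee$ if $(\gamma;\eta)\in\B_t$, and to zero otherwise. So $\cF$ is an iterated equivariant extension of these vector bundles.
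\end{proof}

\begin{lemma}\label{lemma:Fext}
For $(\alpha;\eta)\in\B_t$, the space $\Ext^\bullet_\bG(\cF^\vee,\cU^{\alpha;\eta})$ is $\Bbbk$, in degree zero, if $(\alpha;\eta)=(\lambda;\mu)$. Otherwise it is zero.
\end{lemma}

\begin{proof}
By the projection formula, this space is
\begin{equation}\label{eq:Ext}
\rH^\bullet\bigl(\IFl(s,k;V),\ \Sigma^\alpha\cU^\vee\otimes\Sigma^{\lambda-a}\cR\otimes\Sigma^\eta_\Sp\cS\otimes\Sigma_\Sp^{\hat\mu}\cS'\bigr)^\bG .
\end{equation}
For $\beta\in\YD_s$ and $\theta\in\YD_{t+m}$ we have
\begin{equation}\label{eq:invariants}
\rH^\bullet\bigl(\IGr(s,V),\ \Sigma^\beta\cU_s^\vee\otimes\Sigma_\Sp^\theta\cS'\bigr)^\bG=
\begin{cases}\Bbbk,&\beta=0\text{ and }\theta=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Indeed, no signs are changed in Theorem~\ref{theo:BBW}(2), so the cohomology, if nonzero, is irreducible with a highest weight of size $|\beta|+|\theta|$.

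Filter $\Sigma^\alpha\cU^\vee$ by applying~(S3) to $0\to\cR^\vee\to\cU^\vee\to\cU_s^\vee\to0$. By Theorem~\ref{theo:BBW}(2), the term of~\eqref{eq:Ext} coming from a quotient $\Sigma^\nu\cR^\vee\otimes\Sigma^\beta\cU_s^\vee$ pushes forward along $p$ to a sum of shifts of bundles $\Sigma^\beta\cU_s^\vee\otimes\Sigma_\Sp^\theta\cS'$. By~\eqref{eq:invariants}, only the quotient $\Sigma^\alpha\cR^\vee$ contributes. Since $\Sigma_\Sp^{\hat\mu}\cS'$ is self-dual, \eqref{eq:invariants} also shows that~\eqref{eq:Ext} is the graded multiplicity space of $\Sigma_\Sp^{\hat\mu}\cS'$ in
\[
p_*\bigl(\Sigma^\alpha\cR^\vee\otimes\Sigma^{\lambda-a}\cR\otimes\Sigma_\Sp^\eta\cS\bigr).
\]

Let $\Sigma^\gamma\cR^\vee$ be a summand of $\Sigma^\alpha\cR^\vee\otimes\Sigma^{\lambda-a}\cR$ that contributes to this multiplicity, and let $\rho=(t+m,\dots,1)$. By Theorem~\ref{theo:BBW}(2), the absolute values of the entries of $(\gamma,\eta)+\rho$ include the $t$ numbers
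\begin{equation}\label{eq:values}
m+a+t,\ \dots,\ m+a+1 .
\end{equation}
The last $m$ entries of $(\gamma,\eta)+\rho$ lie in $[1,m+a]$. By~(S4) we have $\gamma_i\ge a-(w-t)$, so each of the first $t$ entries is at least
\[
a-(2m+s)+(m+1)\ge-(m+a).
\]
Therefore the first $t$ entries are exactly the numbers~\eqref{eq:values}, that is, $\gamma=(a)^t$. Then $(\gamma,\eta)$ is dominant, so the contribution is in degree zero, and it is present precisely when $\eta=\mu$. Finally, the multiplicity of $\Sigma^{(a)^t}\cR^\vee$ in $\Sigma^\alpha\cR^\vee\otimes\Sigma^{\lambda-a}\cR$ equals that of $\cO$ in $\Sigma^\alpha\cR^\vee\otimes\Sigma^\lambda\cR$. By Schur's lemma it is one if $\alpha=\lambda$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bundles}]
By Lemmas~\ref{lemma:Fbundle} and~\ref{lemma:Fext}, the equivariant vector bundle $\cF^\vee$ satisfies~\eqref{eq:dual}.
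\end{proof}

\begin{remark}\label{rem:last}
For $t=k$ we have $\cF^\vee=\Sigma^\lambda\cU^\vee$. By Lemma~\ref{lemma:Fext}, the bundles of $\B_k$ are then mutually orthogonal in $\mathrm{D}^\bG(X)$, so every subset of them is its own dual collection. Hence subdividing $\B_k$ according to the value of $\lambda_k$, as in~\cite{KP}, does not change the exceptional objects.
\end{remark}

\section{Relations generated by a family of hyperplanes}\label{section:hyperplanes}

In this section the skew form is fixed and the isotropic subbundle varies.

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
Take a space $T$ of dimension $k=t+2a$ with a skew form $\sigma$ of rank $2a$. Let $Y\simeq\PP^{k-1}$ be the space of hyperplanes in $T$, with its tautological sequence
\[
0\to\cT'\to T\otimes\cO_Y\to\cO_Y(1)\to0 .
\]
We apply Lemma~\ref{lemma:family}, with the trivial group $\bH$, to the bundle
\[
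\cN=M(V\otimes T\otimes\cO_{X\times Y},\ \cU\boxtimes\cT')\otimes\bigl(\cO_X(1-a)\boxtimes\cO_Y(-k)\bigr).
\]

Let $T'\subset T$ be a hyperplane. Since $\Cl(V\otimes T)$ is a free right module over $\Cl(V\otimes T')$, the restriction of $\cN$ to $X\times\{T'\}$ is a sum of copies of $\cM(T',\sigma|_{T'})(1-a)$. The form $\sigma|_{T'}$ has rank $2a-2$ or $2a$, the latter only if $t\ge1$. By Lemma~\ref{lemma:structure}(2), the restriction is accordingly a sum of copies of $\cG_{t+1,a-1}$ or of $\cG_{t-1,a}(1)$. The first bundle lies in $\cA$ by assumption, and the second by~\eqref{eq:summands}.

By Lemma~\ref{lemma:filtrations}(2) for $\cU\boxtimes\cT'\subset\cU\otimes T$, the bundle $\cN$ has a filtration with quotients $E_i\boxtimes L_i$, where
\[
E_i=\cM(T,\sigma)\otimes\Lambda^i\cU\otimes\cO_X(1-a),\qquad L_i=\cO_Y(i-k),\qquad 0\le i\le k .
\]
The line bundle $L_i$ on $\PP^{k-1}$ has nonzero cohomology exactly for $i=0$ and $i=k$. By Lemma~\ref{lemma:structure}(2),
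\[
E_0\simeq(\La V)^{\otimes a}\otimes\cG_{t,a}(1),\qquad E_k\simeq(\La V)^{\otimes a}\otimes\cG_{t,a}.
\]
Since $E_k\in\cA$, Lemma~\ref{lemma:family} gives $E_0\in\cA$, and so $\cG_{t,a}(1)\in\cA$.
\end{proof}

\section{Relations generated by a family of skew forms}\label{section:forms}

Now the isotropic subbundle is fixed and the form varies. Let $1\le t\le k$ and $a=a_t$, and let $T$ be a space of dimension $t$. By~(S1),
\begin{equation}\label{eq:Cauchy}
\cG_{t,a}\simeq\La(\cQ\otimes T)\otimes(\La\cS)^{\otimes a}=\bigoplus_{\gamma\in\YD_t^w}E_\gamma\otimes\Sigma^\gamma T,
\qquad E_\gamma\coloneqq\Sigma^{\gamma^\top}\!\cQ\otimes(\La\cS)^{\otimes a}.
\end{equation}
We begin with the summands supplied by the block $\B_t$.

\begin{lemma}\label{lemma:block}
If $\gamma\in\YD_t^w$ and $\gamma_t\ge t$, then $E_\gamma\in\cA$.
\end{lemma}

\begin{proof}
The complementary diagram $\lambda=(w-\gamma_t,\dots,w-\gamma_1)$ lies in $\YD_t^{w-t}$, and
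\[
\Sigma^{\gamma^\top}\!\cQ\simeq(\Sigma^{\lambda^\top}\!\cQ^\vee)(t).
\]
Put $r=|\lambda|$. The sequence $0\to\cQ^\vee\to V^\vee\otimes\cO\to\cU^\vee\to0$, tensored by $T$, gives a right Koszul resolution of $\Lambda^r(\cQ^\vee\otimes T)$ with terms
\[
\Lambda^{r-i}(V^\vee\otimes T)\otimes S^i(\cU^\vee\otimes T),\qquad 0\le i\le r .
\]
Apply $\Hom_{\GL(T)}(\Sigma^\lambda T,-)$. By~(S1) and~(S2), we obtain a finite resolution of $\Sigma^{\lambda^\top}\!\cQ^\vee$ by sums of bundles $\Sigma^\nu\cU^\vee$ with $\nu\subset\lambda$. The claim now follows from~\eqref{eq:LambdaS} and~\eqref{eq:blocks}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We show that $E_\gamma\in\cA$ for all $\gamma\in\YD_t^w$, by descending induction on $|\gamma|$. If $\gamma_t=0$, then $E_\gamma$ is a summand of $\cG_{t-1,a}\in\cA$. If $\gamma_t\ge t$, then Lemma~\ref{lemma:block} applies. So assume that $0<\gamma_t<t$; in particular, $t\ge2$.

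Let $Y=\Lambda^2T^\vee\setminus\{0\}$ and $\bH=\GL(T)$. Equip $V\otimes T\otimes\cO_{X\times Y}$ with the $\bH$-invariant symmetric form that equals $\omega\otimes\sigma$ over the point $\sigma\in Y$. We apply Lemma~\ref{lemma:family} to
\[
\cN=M(V\otimes T\otimes\cO_{X\times Y},\ \cU\otimes T)\otimes(\La\cS)^{\otimes a}
\qquad\text{and}\qquad R=\Sigma^\gamma T\otimes(\det T)^{1-t}.
\]

The restriction of $\cN$ to $X\times\{\sigma\}$ is $\cM(T,\sigma)\otimes(\La\cS)^{\otimes a}$. Since $\sigma\ne0$, the space $T$ is the orthogonal sum of a symplectic plane and a subspace of dimension $t-2$. Apply Lemma~\ref{lemma:structure} to split off the plane, and Lemma~\ref{lemma:filtrations}(1) to its complement. We see that the restriction has a filtration with associated graded bundle $\La V\otimes\cG_{t-2,a+1}(1)$. Hence it lies in $\cA$.

By Lemma~\ref{lemma:filtrations}(1) and~\eqref{eq:Cauchy}, the bundle $\cN$ has an equivariant filtration with quotients $E_\beta\boxtimes(\Sigma^\beta T\otimes\cO_Y)$, one for each $\beta\in\YD_t^w$. The variety $Y$ is a punctured affine space, and $\det(\Lambda^2T)=(\det T)^{t-1}$. So, as a representation of $\bH$,
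\[
\rH^\bullet(Y,\cO_Y)=S^\bullet(\Lambda^2T)\ \oplus\ \bigl(S^\bullet(\Lambda^2T^\vee)\otimes(\det T)^{1-t}\bigr),
\]
with the summands in degrees $0$ and $\binom t2-1$. (For $t=2$ this is the ring of Laurent polynomials in one variable.) There are thus two ways for $R$ to occur in $\Sigma^\beta T\otimes\rH^\bullet(Y,\cO_Y)$.
\begin{itemize}
\item It occurs in $\Sigma^\beta T\otimes S^\bullet(\Lambda^2T)$. Then~(S2) gives $\beta_t\le\gamma_t+1-t\le0$. So $\beta_t=0$, and $E_\beta\in\cA$.
\item It occurs in $\Sigma^\beta T\otimes S^\bullet(\Lambda^2T^\vee)\otimes(\det T)^{1-t}$. Equivalently, $\Sigma^\beta T$ occurs in $\Sigma^\gamma T\otimes S^\bullet(\Lambda^2T)$. This holds for $\beta=\gamma$. Every other such $\beta$ has $|\beta|>|\gamma|$, so $E_\beta\in\cA$ by the induction hypothesis.
\end{itemize}
Hence $\gamma\in I_R$, and $E_\beta\in\cA$ for all other $\beta\in I_R$. Lemma~\ref{lemma:family} gives $E_\gamma\in\cA$, which completes the induction. By~\eqref{eq:Cauchy}, $\cG_{t,a}\in\cA$.
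\end{proof}

\end{document}
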